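\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Strong freezing and the failure of the Edwards hypothesis\\ in mean-field spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
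A metastable state of a spin glass is a configuration that no single spin
flip can improve. The Edwards hypothesis asserts that a quenched or tapped
system samples these states uniformly, given their energy. Eastham, Blythe,
Bray and Moore \cite{EBBM06} concluded from simulations that it fails in the
Sherrington--Kirkpatrick (SK) model. We prove that it fails in every Ising
mixed $p$-spin model, in any external field, at every energy level beyond
which there are exponentially many metastable states. More precisely, with
probability $1-e^{-cn}$, zero-temperature Glauber dynamics ends in an
$e^{-cn}$ fraction of these states, both from a random start and after any
number of taps. The reason is that typical metastable states are strongly
frozen and repel the dynamics: for all but an $e^{-c\sqrt n}$ fraction of
them, reversing any $k\le\delta n$ spins destabilizes at least $c\sqrt{nk}$
others. In particular, typical states are isolated at linear distance and
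their local fields have no pseudogap, as predicted in physics. Our proof
uses no formula for the number of states, so it applies where replica
symmetry is broken. It rests on a Gaussian change of measure, which shows
that relaxing $t$ of the stability constraints multiplies an exponentially
large count by at most $e^{O(t)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question about a rugged random landscape is which of its local
optima are found by local dynamics. Edwards and Oakeshott \cite{EO89}
proposed a simple answer in their theory of granular matter: once
macroscopic quantities such as the volume or the energy are fixed, all
blocked configurations are equally likely. This \emph{Edwards hypothesis}
replaces a dynamical problem by a counting problem, and it has become a
standard tool in the physics of glassy and jammed systems; see
\cite{BMHM18} for a review.

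Mean-field spin glasses are a natural place to test the hypothesis, since
their blocked configurations have been counted in physics since 1980
\cite{TE80,BM80}. The evidence has pointed in both directions. The hypothesis
describes aging in some mean-field models \cite{BKLS01} and the energy
distribution of the tapped SK model \cite{DL03}, but it disagrees with the
local fields observed in simulations of the same model \cite{EBBM06,Hor08}. A
rigorous test requires an understanding of the uniform measure on blocked
configurations, and the geometry of this measure is the subject of the
present paper.

\subsection{Mixed \texorpdfstring{$p$}{p}-spin models}

Fix $h\in\mathbb R$ and real numbers $a_1,\dots,a_P$, with $a_p\ne0$ for some
$p\ge2$. The mixed $p$-spin Hamiltonian on $\Sigma_n=\{-1,+1\}^n$ is
\[
 H(\sigma)=\sum_{p=1}^P\frac{a_p}{n^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^n
 g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}+h\sum_{i=1}^n\sigma_i ,
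\]
where the disorder $g$ is a vector of independent standard Gaussian
variables. Its covariance is
$\Cov(H(\sigma),H(\tau))=n\,\xi(\ip\sigma\tau/n)$, where
$\xi(r)=\sum_pa_p^2r^p$. By the \emph{SK model} we mean the case
$\xi(r)=r^2/2$ and $h=0$. We maximize $H$ and call it the energy, so deep
states have large energy.

For $A\subseteq[n]$, let $\sigma^A$ be $\sigma$ with the spins in $A$
reversed, and write $\sigma^i=\sigma^{\{i\}}$. The \emph{local field} at $i$ is
\[
 L_i(\sigma)=\tfrac12\bigl(H(\sigma)-H(\sigma^i)\bigr).
\]
For a margin $\gamma\in\mathbb R$ and a level $E\in[-\infty,\infty)$, let
\begin{equation}\label{eq:model}
 S_E=\{\sigma\in\Sigma_n:\ L_i(\sigma)\ge\gamma\text{ for all }i,\ H(\sigma)\ge E\},
 \qquad Z_E=|S_E|.
\end{equation}
The main case is $\gamma=0$. Then $S_{-\infty}$ is the set of local maxima of
$H$, called \emph{metastable states}, and a spin with $L_i(\sigma)<0$ is called
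\emph{unstable}. The quantity $n^{-1}\log Z_E$ is the \emph{complexity} at
level $E$.

The growth rate of $\EE Z_{-\infty}$ in the SK model, about $0.199$, was
predicted in \cite{TE80,BM80} and proved by Addario-Berry, Devroye, Lugosi and
Oliveira \cite{ADLO19}. McKenna and Wu \cite{MW26} recently extended this
computation to mixed models with a field. The first moment does not describe
deep states, however. In the SK model, metastable states are predicted to
become correlated beyond $E\approx0.672n$ \cite{BM80}, where the second moment
method breaks down \cite{DGZ23}. From there to the ground state energy, about
$0.763n$, de Chirico and Leuzzi \cite{dCL26} predict a positive complexity
governed by full replica symmetry breaking. The dynamics is observed to stop
near $0.7n$ \cite{EBBM06}, inside this range.

\subsection{Strong freezing}

Physics predicts that a uniformly random metastable state has a positive
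density of local fields at zero. For deep states this was supported by a first
moment calculation in \cite{EBBM06}, and the replica computation of
\cite{dCL26} predicts it at every energy except that of the ground state. At
the ground state the density is expected to vanish linearly, which is called
a \emph{pseudogap}. If the density at zero is positive, a single flip should
destabilize many other spins. One then expects \emph{strong freezing}: a
typical state should be at Hamming distance of order $n$ from all others.

The usual approach to such statements is to condition the disorder on a fixed
configuration belonging to $S_E$. This planted law has density $Z_E/\EE Z_E$
with respect to the original one, so it gives little information when $Z_E$ is
exponentially smaller than its mean. We prove these predictions without
comparing the two laws.

For a nonempty set $A\subseteq[n]$, put $w=\sqrt{|A|/n}$ and
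\begin{equation}\label{eq:V}
 V_A(\sigma)=\{i\notin A:\ L_i(\sigma)\le\gamma+2w,\ \ L_i(\sigma^A)\le\gamma-w\}.
\end{equation}
These are spins whose constraints are nearly tight at $\sigma$ and are
violated once $A$ is reversed. We call $\sigma$
\emph{$(\delta,c)$-repelling} if
\[
 |V_A(\sigma)|\ge c\sqrt{n|A|}\qquad\text{for every }A\text{ with }1\le|A|\le\delta n .
\]

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $\delta,c>0$ and $n_0$, depending only on
$\xi,h,\gamma,\varepsilon$, such that for all $n\ge n_0$ and all
$E\in[-\infty,\infty)$,
\[
 \EE\left[\frac{|\{\sigma\in S_E:\ \sigma\text{ is not $(\delta,c)$-repelling}\}|}
 {Z_E+e^{\varepsilon n}}\right]\le e^{-c\sqrt n}.
\]
\end{theorem}

By Markov's inequality, outside an event of probability $e^{-c\sqrt n/2}$,
either $Z_E<e^{\varepsilon n}$ or all but a $2e^{-c\sqrt n/2}$ fraction of
$S_E$ is repelling. A repelling state $\sigma\in S_E$ has no other element of
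$S_{-\infty}$ within distance $\delta n$, which is strong freezing. Taking
$|A|=\lfloor nx^2/4\rfloor$ shows that it also satisfies
\[
 |\{i:\ \gamma\le L_i(\sigma)\le\gamma+x\}|\ge cnx/3
 \qquad\text{for all }2/\sqrt n\le x\le2\sqrt\delta .
\]
Thus typical states have no pseudogap wherever the complexity is positive. The
term $e^{\varepsilon n}$ is natural, since the ground state is expected to
violate this last bound. For the SK model without an energy constraint, we
check directly that the term is negligible.

\begin{proposition}\label{prop:count}
In the SK model with $\gamma\le0$, there is $c>0$ such that
$\PP(Z_{-\infty}\ge e^{n/7})\ge1-e^{-cn}$ for all large $n$.
\end{proposition}

\subsection{The Edwards hypothesis}

Let $\gamma=0$. Zero-temperature Glauber dynamics repeatedly flips a uniformly
chosen unstable spin, and stops at a metastable state. We call one run of it a
\emph{quench}. A \emph{tap} of strength $\theta\in(0,1/2]$ flips each spin
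independently with probability $\theta$, and the \emph{tapping dynamics}
alternates taps and quenches. The strongest form of the Edwards hypothesis
says that the resulting state is uniform among all metastable states, and the
usual form says that it is uniform given its energy. Eastham, Blythe, Bray and
Moore \cite{EBBM06} argued that both forms fail in the SK model, because the
dynamics reaches only a negligible fraction of the states of any given energy.
Their evidence consists of simulations and an approximate Markov model for the
local fields.

Call a probability measure $\nu$ on $\Sigma_n$ \emph{$\theta$-spread} if
$\nu(\sigma^i)\ge\theta\nu(\sigma)$ for all $\sigma$ and $i$. The uniform
measure is $1$-spread, and a tap of strength $\theta$ turns any law into a
$\theta$-spread one.

\begin{theorem}\label{thm:edwards}
Let $\gamma=0$, $\varepsilon>0$ and $\theta\in(0,1]$. There is $c>0$, depending
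only on $\xi,h,\varepsilon,\theta$, such that for all large $n$ the following
holds with probability at least $1-e^{-cn}$ over the disorder. There is a set
$\cN$ of metastable states such that
\begin{enumerate}
\item[(i)] $|\cN\cap S_E|\le e^{-cn}(Z_E+e^{\varepsilon n})$ for every
$E\in[-\infty,\infty)$;
\item[(ii)] for every $\theta$-spread measure $\nu$, which may depend on the
disorder, a quench started from $\nu$ ends in $\cN$ with probability at least
$1-e^{-cn}$.
\end{enumerate}
\end{theorem}

Part (ii) applies to a quench from a random start, to every round of the
tapping dynamics, and to its stationary law. To interpret part (i), let $\mu$
be a probability measure on metastable states whose weights are a
nondecreasing function of the energy. Examples are the uniform measure on
$S_E$ and the canonical Edwards measure, with weights proportional to
$e^{\beta H}$ for $\beta\ge0$. Such a measure is a mixture of uniform measures
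on the sets $S_E$, so (i) gives
\[
 \mu(\cN)\le e^{-cn}\bigl(1+e^{\varepsilon n}\max_\sigma\mu(\sigma)\bigr).
\]
Hence, if $\max_\sigma\mu(\sigma)\le e^{-\varepsilon n}$, the law of the final
state is at total variation distance at least $1-3e^{-cn}$ from $\mu$.
Similarly, if $Z_E\ge e^{\varepsilon n}$, then $\cN$ is an exponentially small
part of any energy window $[E,E']$ that holds at least $e^{-cn/2}Z_E$
metastable states.

Together with Proposition~\ref{prop:count}, this disproves the strongest form
of the Edwards hypothesis in the SK model unconditionally. For the form with
an energy constraint, it shows that the hypothesis fails at every level of
positive complexity, in every model. We do not prove that the complexity is
positive at the energy where the dynamics stops, although this is predicted
for the SK model \cite{EBBM06,dCL26}. Some such condition is needed for any
result of this kind, since a dynamics that always found the ground state would
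satisfy the hypothesis trivially.

\subsection{Outline of the proof}

Fix $A$ with $|A|=k$, and let $w=\sqrt{k/n}$. We show that the fraction of
states with $|V_A(\sigma)|<t$ is at most $e^{-t}$ in expectation, where
$t\approx c\sqrt{nk}$. This allows a union bound over $A$ when $k/n$ is small.
As in the work of Gong and Li \cite{GL26} on the perceptron, we work with the
weights $\ind\{\sigma\in S_E\}/Z_E$, whose sum over $\sigma$ is at most one,
and we play $e^{-c\sqrt{nk}}$ against $\binom nk$. They control the factor
$1/Z_E$ by Poissonization and the FKG inequality, which requires independent
and identically distributed constraints. Here any two constraints share
couplings, and we proceed in two other steps.

The first step, in Section~\ref{sec:shift}, shows that $Z_E$ is stable under
relaxation of the constraints. We shift the disorder so as to raise the local
fields of one configuration $\sigma$. A configuration whose overlap with
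$\sigma$ is bounded away from $\pm1$ gains strictly less than $\sigma$ does,
and there are at most $e^{\varepsilon n}$ other configurations. Comparing
weights before and after the shift, we find that relaxing $t$ constraints by
$O(1)$, and all the others by $O(t/n)$, multiplies $Z_E+e^{\varepsilon n}$ by
at most $e^{O(t)}$ in expectation.

The second step, in Section~\ref{sec:proof}, is a switching argument. If
$|V_A(\sigma)|<t$, we choose $t$ spins and shift the disorder so that they
enter $V_A(\sigma)$. There are about $(n/t)^t$ choices, each with a target
volume of about $w^t$, and only $e^{O(t)}$ ways to go back. The shift changes
the Gaussian density by a factor $e^{O(t)}$, and by the first step it
increases the number of states by at most a similar factor. The gain
$(nw/t)^t$ exceeds these losses when $c$ is small.

Near a repelling state, at distance $k$, at most $k$ flips lead towards it,
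while at least $c\sqrt{nk}$ available flips lead away. The dynamics therefore
drifts outwards, and this gives Theorem~\ref{thm:edwards} in
Section~\ref{sec:dynamics}. Proposition~\ref{prop:count} is proved in
Section~\ref{sec:count}.

\subsection{Discussion and related work}

\paragraph{Freezing in dense models.}
Strong freezing was predicted for the binary perceptron in \cite{KM89,HK14}.
It was proved for the symmetric perceptron in \cite{PX24,ALS21} and for
general perceptrons in \cite{GL26}. Behrens, Arpino, Kivva and Zdeborov\'a
\cite{BAKZ22} predicted a frozen structure for gapped partitions of random
graphs, which correspond to $\gamma>0$, and Minzer, Sah and Sawhney
\cite{MSS23} asked for mathematical proofs of such predictions. In the SK
model with $\gamma>0$, isolation is an elementary consequence of the gap, and
Huang and Sellke \cite{HS25} showed that low-degree algorithms cannot find
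such states. At $\gamma=0$ there is no gap, and isolation comes from the
nearly tight constraints. Our proof is limited to Gaussian disorder.

\paragraph{Tests of the Edwards hypothesis.}
Camia \cite{Cam04} disproved the hypothesis for several zero-temperature
dynamics of ferromagnets on lattices. To our knowledge, no rigorous test was
available for a mean-field spin glass, although the SK model is put forward
for this purpose in \cite{BMHM18}. The simulations of \cite{EBBM06} also
indicate that the final state of a quench has a pseudogap. We do not prove
this, and it remains an interesting problem.

\paragraph{Techniques.}
The observation that an exponentially large set must contain mostly distant
pairs is also the starting point of Talagrand's estimates for adding a
constraint to the perceptron \cite{Tal11}. Switchings were used in
\cite{MSS23} to bound the number of tight constraints from above under a
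planted law. In Section~\ref{sec:count} we use the representation of local
fields by a common Gaussian mode, as in \cite{MW26}, and we combine the second
moment method with concentration, following Frieze \cite{Fri90}. Related
second moment computations, verified numerically, appear in
\cite{DGZ23,MSS23}. Ours is cruder and needs no computer assistance.

\section{Gaussian shifts and relaxed constraints}\label{sec:shift}

In this section we bound the effect of relaxing the constraints in
\eqref{eq:model}. We fix $\varepsilon>0$ and $E$, and write $S=S_E$, $Z=Z_E$
and $N=e^{\varepsilon n}$. Constants depend only on
$\xi,h,\gamma,\varepsilon$ unless we say otherwise, and $n$ is always large.

If $X=\ip gv$ for a fixed vector $v$, then every measurable $F\ge0$ satisfies
\begin{equation}\label{eq:CM}
 \EE F(g)=\EE\bigl[F(g+v)\,e^{-X-\Var(X)/2}\bigr].
\end{equation}
We call the map $g\mapsto g+v$ the \emph{shift along $X$}. It adds $\Cov(Y,X)$
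to every affine function $Y$ of $g$. Note that $\EE L_i(\sigma)=h\sigma_i$.

We first record the covariances. Let $y_i=\sigma_i\tau_i$ and
$R=n^{-1}\sum_iy_i$. Taking differences of $n\xi(R)$ gives, for $i\ne j$,
\begin{align}
 \Cov(L_i(\sigma),H(\tau))=\Cov(L_i(\sigma),L_i(\tau))
 &=y_i\int_0^1\xi'\Bigl(R-\frac{2y_is}n\Bigr)ds,\label{eq:cov1}\\
 \Cov(L_i(\sigma),L_j(\tau))
 &=\frac{y_iy_j}n\int_0^1\!\!\int_0^1\xi''\Bigl(R-\frac{2y_is+2y_js'}n\Bigr)ds\,ds'.
 \label{eq:cov2}
\end{align}
All arguments of $\xi'$ and $\xi''$ lie in $[-1,1]$. When $\tau=\sigma$, we
denote the value of \eqref{eq:cov1} by $\alpha$ and that of \eqref{eq:cov2} by
$\beta/n$. Then $\xi'(1/2)\le\alpha\le\xi'(1)$ and
$\xi''(1-4/n)\le\beta\le\xi''(1)$.

\begin{lemma}\label{lem:cov}
There are $C_0\ge1$ and $c_0>0$ such that the following hold for all
$\sigma,\tau\in\Sigma_n$.
\begin{enumerate}
\item[(a)] The absolute values of \eqref{eq:cov1} and \eqref{eq:cov2} are at
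most $C_0$ and $C_0/n$.
\item[(b)] For every $\rho\in(0,1)$ there is $\eta>0$ such that, if
$|R|\le1-\rho$ and $n$ is large, these absolute values are at most
$\alpha-\eta$ and $\beta/n$.
\item[(c)] Let $1\le|A|\le n/8$, $w=\sqrt{|A|/n}$, and
$Y_i=L_i(\sigma)-L_i(\sigma^A)$ for $i\notin A$. Then $\EE Y_i=0$. For distinct
$i,j\notin A$ and $l\in A$,
\begin{gather*}
 |\Cov(Y_i,H(\tau))|=|\Cov(Y_i,L_i(\tau))|\le C_0w^2,\\
 |\Cov(Y_i,L_j(\tau))|\le C_0w^2/n,\qquad |\Cov(Y_i,L_l(\tau))|\le C_0/n,\\
 c_0w^2\le\Var Y_i\le C_0w^2,\qquad 0\le\Cov(Y_i,Y_j)\le C_0w^2/n .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Since $\xi$ has nonnegative coefficients, each
derivative satisfies $|\xi^{(q)}(r)|\le\xi^{(q)}(|r|)$ and is nondecreasing on
$[0,1]$. In (b), the two integrals are therefore at most $\xi'(1-\rho/2)$ and
$\xi''(1-\rho/2)\le\beta$ in absolute value. As $\alpha\to\xi'(1)$, we can take
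$\eta=(\xi'(1)-\xi'(1-\rho/2))/2$.

In (c), replacing $\sigma$ by $\sigma^A$ changes $R$ by at most $2w^2$ and
leaves $y_i$ unchanged for $i\notin A$. The upper bounds follow because $\xi'$
and $\xi''$ are bounded and Lipschitz on $[-1,1]$. Moreover,
\[
 \Var Y_i=2\int_0^1\Bigl[\xi'\Bigl(1-\frac{2s}n\Bigr)
 -\xi'\Bigl(1-2w^2-\frac{2s}n\Bigr)\Bigr]ds\ge4\xi''(1/2)\,w^2 .
\]
Likewise, $\Cov(Y_i,Y_j)$ is $2/n$ times an average of increments of $\xi''$
within $[0,1]$, so it is nonnegative.
\end{proof}

Let $\cG$ be the event that, for all $\sigma$ and all $A$ with
$1\le|A|\le n/8$,
\begin{equation}\label{eq:good}
 |H(\sigma)|\le Kn,\qquad \sum_iL_i(\sigma)^2\le Kn,\qquad
 \sum_{i\notin A}\bigl(L_i(\sigma)-L_i(\sigma^A)\bigr)^2\le K|A| .
\end{equation}
By Lemma~\ref{lem:cov}, the covariance matrices of $(L_i(\sigma))_i$ and
$(Y_i)_{i\notin A}$ have operator norms at most $2C_0$ and $2C_0|A|/n$. If $K$
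is a large enough constant, Gaussian concentration shows that each inequality
in \eqref{eq:good} fails with probability at most $e^{-3n}$. We fix such a
$K$, and a union bound gives $\PP(\cG^c)\le e^{-n}$.

For $u\in[0,\infty)^n$, define the relaxed set
\[
 S^u=\{\sigma\in\Sigma_n:\ L_i(\sigma)\ge\gamma-u_i\text{ for all }i,\
 H(\sigma)\ge E-\norm u_1\}.
\]
The following proposition is our main tool.

\begin{proposition}\label{prop:relax}
There are constants $\eta,C>0$ such that every $u\in[0,\infty)^n$ satisfies
\[
 \EE\Bigl[\frac1{Z+N}\sum_{\sigma\in S^u}
 \exp\Bigl(-\frac1\eta\sum_iu_iL_i(\sigma)\Bigr)\Bigr]
 \le\exp\bigl(C(\norm u_1+\norm u_2^2)\bigr).
\]
\end{proposition}

\begin{proof}
Choose $\rho$ so small that, for each $\sigma$, at most $N$ configurations
$\tau$ have $|\ip\sigma\tau|>(1-\rho)n$. Take $\eta$ from
Lemma~\ref{lem:cov}(b). Let $x=u/\eta$ and
$m_j=\alpha x_j+(\beta/n)\sum_{i\ne j}x_i$, and define
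\[
 T(g)=\{\tau:\ L_j(\tau)\ge\gamma-u_j+m_j\text{ for all }j,\
 H(\tau)\ge E-\norm u_1+\alpha\norm x_1\}.
\]
Fix $\sigma$, and let $g\mapsto g+v_\sigma$ be the shift along
$X_\sigma=\sum_ix_i(L_i(\sigma)-h\sigma_i)$. It raises $L_j(\sigma)$ by $m_j$
and $H(\sigma)$ by $\alpha\norm x_1$. Hence $\sigma\in T(g+v_\sigma)$ if and
only if $\sigma\in S^u(g)$.

If $|\ip\sigma\tau|\le(1-\rho)n$, then by Lemma~\ref{lem:cov}(b) the shift
raises $L_j(\tau)$ by at most $m_j-\eta x_j=m_j-u_j$. It raises $H(\tau)$ by at
most $(\alpha-\eta)\norm x_1=\alpha\norm x_1-\norm u_1$. For such $\tau$,
membership in $T(g+v_\sigma)$ therefore implies membership in $S(g)$. It
follows that
\[
 |T(g+v_\sigma)|\le Z(g)+N .
\]
We now apply \eqref{eq:CM} to $F=\ind\{\sigma\in T\}/|T|$, with $0/0=0$, and
sum over $\sigma$. This gives
\[
 1\ge\sum_\sigma\EE\frac{\ind\{\sigma\in T\}}{|T|}
 \ge\sum_\sigma\EE\Bigl[\frac{\ind\{\sigma\in S^u\}}{Z+N}\,
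 e^{-X_\sigma-\Var(X_\sigma)/2}\Bigr].
\]
Since $X_\sigma\le\sum_ix_iL_i(\sigma)+|h|\norm x_1$ and
$\Var X_\sigma\le2C_0\norm x_2^2$, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:relax}
For every $B\ge1$ there is $C_B$ such that the following holds. If
$1\le t\le n$, $Q\subseteq[n]$, $|Q|\le2t$ and
$u_i=B(\ind\{i\in Q\}+t/n)$, then
\[
 \EE\Bigl[\ind_\cG\,\frac{|S^u|}{Z+N}\Bigr]\le e^{C_Bt}.
\]
\end{corollary}

\begin{proof}
We split $S^u$ according to the set $Q'=\{i\in Q:L_i(\sigma)<\gamma\}$, which
has at most $4^t$ possible values. Fix $Q'$ and let
$u_i'=B\ind\{i\in Q'\}+3Bt/n$. Since $\norm u_1\le3Bt\le\norm{u'}_1$, every
$\sigma$ in the corresponding part belongs to $S^{u'}$. On $\cG$ it also
satisfies
\[
 \sum_iu_i'L_i(\sigma)\le2Bt|\gamma|+3Bt\sqrt K .
\]
As $\norm{u'}_1+\norm{u'}_2^2\le25B^2t$, the claim follows by applying
Proposition~\ref{prop:relax} to $u'$ and summing over $Q'$.
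\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first treat a single set $A$, and then take a union bound.

\subsection{Reversing a fixed set of spins}

\begin{proposition}\label{prop:switch}
There is $c_1>0$ such that, for all large $n$, all $E$ and all $A$ with
$1\le|A|\le c_1^2n$,
\[
 \EE\Bigl[\ind_\cG\,
 \frac{|\{\sigma\in S:\ |V_A(\sigma)|<c_1\sqrt{n|A|}\}|}{Z+N}\Bigr]
 \le e^{-c_1\sqrt{n|A|}} .
\]
\end{proposition}

\begin{proof}
We use the constants
\[
 M=4\sqrt K,\qquad M'=1+\frac{2(|\gamma|+M+2)}{\xi'(1/2)},\qquad
 \lambda=\frac{M+4}{c_0},\qquad B=2C_0(M'+\lambda).
\]
Let $c_1\le1/3$ satisfy $2c_1B\le1$ and $4c_1\xi''(1)\le\xi'(1/2)$. One more
condition on $c_1$ is imposed at the end, and no other constant in the proof
depends on $c_1$. Put $w=\sqrt{|A|/n}\le c_1$ and $t=\lceil c_1nw\rceil$. For
large $n$ we have
\begin{equation}\label{eq:small}
 |A|\le t\le2c_1nw,\qquad Bw\le1,\qquad Bt/n\le w,\qquad \beta t/n\le\alpha/2 .
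\end{equation}
Call $\sigma$ \emph{bad} if $\sigma\in S$ and $|V_A(\sigma)|<t$. With $Y_i$ as
in Lemma~\ref{lem:cov}(c), let
\[
 \Gamma(\sigma)=\{i\notin A:\ |L_i(\sigma)|\le M,\ |Y_i|\le Mw\}.
\]
On $\cG$, each of the two inequalities fails for at most $n/16$ indices, so
$|\Gamma(\sigma)|\ge3n/4$. Throughout, $I$ denotes a subset of
$[n]\setminus A$ of size $t$, and $\mathcal E_{\sigma,I}$ is the event that
$\cG$ holds, $\sigma$ is bad and $I\subseteq\Gamma(\sigma)$. For
$Q\subseteq[n]$, let $u(Q)$ be the vector with entries
$B(\ind\{i\in Q\}+t/n)$. We write
\[
 T=S^{u(A)},\qquad Z_I'=|S^{2u(A\cup I)}| .
\]

We first describe the shift. Fix $\sigma$, $I$ and $x\in[-M',M']^I$, and let
$g\mapsto g+v$ be the shift along
\[
 X=\sum_{i\in I}x_i\bigl(L_i(\sigma)-h\sigma_i\bigr)+\frac\lambda w\sum_{i\in I}Y_i .
\]
Write $\Delta$ for the change that it produces. By Lemma~\ref{lem:cov} and
$t\le nw$, every $\tau\in\Sigma_n$ satisfies
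\begin{equation}\label{eq:effects}
 |\Delta L_j(\tau)|\le B\ \ (j\in A\cup I),\qquad
 |\Delta L_j(\tau)|\le\frac{Bt}n\ \ (j\notin A\cup I),\qquad
 |\Delta H(\tau)|\le Bt .
\end{equation}
For instance, when $j\in A$, the two sums in $X$ contribute at most $C_0M't/n$
and $C_0\lambda t/(nw)$. It follows from \eqref{eq:effects} that
\begin{equation}\label{eq:Tbound}
 |T(g+v)|\le Z_I'(g).
\end{equation}

Next we choose $x$. For $i\in I$, we have
$\Delta L_i(\sigma)=(\mathsf Mx)_i+e_i$. Here $\mathsf M$ is the $t\times t$
matrix with diagonal entries $\alpha$ and off-diagonal entries $\beta/n$, and
$e_i$ does not depend on $x$ and satisfies $|e_i|\le2C_0\lambda w\le1$. By
\eqref{eq:small}, $\mathsf M-\alpha\,\mathrm{Id}$ has norm at most $\alpha/2$
on $\ell^\infty$. Hence $\mathsf M^{-1}$ has norm at most $2/\alpha$ on
$\ell^\infty$, and $|\det\mathsf M|\le(2C_0)^t$. Suppose that
$\mathcal E_{\sigma,I}$ holds at $g$, and let $D$ be the set of
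$x\in\mathbb R^I$ for which
\begin{equation}\label{eq:target}
 L_i(\sigma;g)+(\mathsf Mx)_i+e_i\in[\gamma,\gamma+w]\qquad\text{for all }i\in I .
\end{equation}
This set is the preimage under $\mathsf M$ of a cube of side $w$, whose points
have $\ell^\infty$ norm at most $|\gamma|+M+2$. Therefore
$D\subseteq[-M',M']^I$, and $D$ has volume at least $(w/(2C_0))^t$.

Let $x\in D$. By \eqref{eq:effects} and \eqref{eq:target}, we have
$\sigma\in T(g+v)$. For $i\in I$, Lemma~\ref{lem:cov}(c) gives
\[
 \Delta Y_i\ge\lambda c_0w-2C_0M'w^2\ge(M+3)w .
\]
Thus $Y_i\ge3w$ after the shift, and so $L_i(\sigma^A;g+v)\le\gamma-2w$. Define
\[
 V'(\sigma)=\{i\notin A:\ L_i(\sigma)\le\gamma+w,\ L_i(\sigma^A)\le\gamma-2w\}.
\]
We have shown that $I\subseteq V'(\sigma;g+v)$. Local fields outside $A\cup I$
move by at most $Bt/n\le w$, so
$V'(\sigma;g+v)\subseteq I\cup V_A(\sigma;g)$. Since $\sigma$ is bad, this set
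has at most $2t$ elements. In view of \eqref{eq:Tbound}, the function
\[
 F_{\sigma,I}=\frac{\ind\{\sigma\in T,\ I\subseteq V'(\sigma),\ |V'(\sigma)|\le2t\}}{|T|}
\]
satisfies $F_{\sigma,I}(g+v)\ge1/Z_I'(g)$. Moreover,
$I\subseteq\Gamma(\sigma)$ gives $|X|\le t(M'(M+|h|)+\lambda M)$, and
Lemma~\ref{lem:cov} gives $\Var X\le4C_0(M'^2+\lambda^2)t$.

We now apply \eqref{eq:CM} to $F_{\sigma,I}$ for each fixed $x$, and average
over $x\in[-M',M']^I$. Keeping only the contribution of the event
$\mathcal E_{\sigma,I}$ and of $x\in D$, we get
\[
 \EE F_{\sigma,I}\ge\Bigl(\frac wC\Bigr)^t\,
 \EE\Bigl[\frac{\ind_{\mathcal E_{\sigma,I}}}{Z_I'}\Bigr]
\]
for a constant $C$. The set $T$ depends neither on $\sigma$ nor on $I$, so
$\sum_{\sigma,I}F_{\sigma,I}\le\binom{2t}t\le4^t$ pointwise. With $C_1=4C$,
this yields
\begin{equation}\label{eq:first}
 \sum_{\sigma,I}\EE\Bigl[\frac{\ind_{\mathcal E_{\sigma,I}}}{Z_I'}\Bigr]
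 \le\Bigl(\frac{C_1}w\Bigr)^t .
\end{equation}

It remains to replace $Z_I'$ by $Z+N$. We have $|A\cup I|\le2t$ and
$\sum_\sigma\ind_{\mathcal E_{\sigma,I}}\le\ind_\cG Z$. Hence
Corollary~\ref{cor:relax}, applied with $2B$, gives a constant $C_2$ such that
\begin{equation}\label{eq:second}
 \sum_{\sigma,I}\EE\Bigl[\frac{\ind_{\mathcal E_{\sigma,I}}Z_I'}{(Z+N)^2}\Bigr]
 \le\binom nte^{C_2t}\le\Bigl(\frac{e^{1+C_2}n}t\Bigr)^t .
\end{equation}
On $\cG$, each $\Gamma(\sigma)$ has at least $(n/(2t))^t$ subsets of size $t$.
By the Cauchy--Schwarz inequality, \eqref{eq:first} and \eqref{eq:second},
\[
 \EE\Bigl[\ind_\cG\frac{|\{\sigma\text{ bad}\}|}{Z+N}\Bigr]
 \le\Bigl(\frac{2t}n\Bigr)^t\sum_{\sigma,I}
 \EE\Bigl[\frac{\ind_{\mathcal E_{\sigma,I}}}{Z+N}\Bigr]
 \le\Bigl(\frac{4C_1e^{1+C_2}\,t}{nw}\Bigr)^{t/2}
 \le\bigl(8c_1C_1e^{1+C_2}\bigr)^{t/2}.
\]
If $c_1$ is small enough, the right-hand side is at most $e^{-t}$. Since
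$t\ge c_1\sqrt{n|A|}$, this proves the proposition.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta_0\in(0,c_1^2]$ such that $\sqrt s\log(e/s)\le c_1/2$ for all
$s\in(0,\delta_0]$. For $1\le k\le\delta_0n$ we then have
$\binom nk\le(en/k)^k\le e^{c_1\sqrt{nk}/2}$. Summing
Proposition~\ref{prop:switch} over the sets of size $k$ gives
\begin{equation}\label{eq:sumk}
 \EE\Bigl[\ind_\cG\frac{|\{\sigma\in S:\ |V_A(\sigma)|<c_1\sqrt{nk}
 \text{ for some }A\text{ of size }k\}|}{Z+N}\Bigr]\le e^{-c_1\sqrt{nk}/2}.
\end{equation}
The ratio in the theorem is always at most one. With $\delta=\delta_0$ and
$c=c_1/4$, its expectation is therefore at most
$e^{-n}+ne^{-c_1\sqrt n/2}\le e^{-c\sqrt n}$ for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:edwards}}\label{sec:dynamics}

Let $\gamma=0$ and $\delta=\min\{\delta_0,\ c_1^2/9,\ \theta^3/e^2\}$. Let
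$\cR$ be the set of metastable states $\sigma$ such that
\[
 |V_A(\sigma)|\ge c_1\sqrt{n|A|}\qquad\text{whenever }\delta n/8\le|A|\le\delta n,
\]
and let $\cN=S_{-\infty}\setminus\cR$. Constants in this section may also
depend on $\theta$.

\subsection{The exceptional set is small}

Summing \eqref{eq:sumk} over $\delta n/8\le k\le\delta n$, we find $c_2>0$ such
that
\[
 \EE\Bigl[\ind_\cG\frac{|\cN\cap S_E|}{Z_E+N}\Bigr]\le e^{-c_2n}
 \qquad\text{for every }E .
\]
Corollary~\ref{cor:relax}, at level $E+1$ with $B=t=1$ and $Q=\varnothing$,
gives $\EE[\ind_\cG Z_E/(Z_{E+1}+N)]\le C$. We apply Markov's inequality to
both bounds, at every integer $j$ with $|j|\le Kn+1$. Outside an event of
exponentially small probability, $\cG$ holds and all these $j$ satisfy
\[
 |\cN\cap S_j|\le e^{-c_2n/2}(Z_j+N),\qquad Z_j\le e^{c_2n/4}(Z_{j+1}+N).
\]
For $E\in[j,j+1]$, it follows that
\[
 |\cN\cap S_E|\le|\cN\cap S_j|\le2e^{-c_2n/4}(Z_{j+1}+N)\le2e^{-c_2n/4}(Z_E+N).
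\]
All energies lie in $[-Kn,Kn]$ on $\cG$, so this proves (i) for every $E$.

\subsection{The dynamics avoids typical states}

We now fix a disorder in $\cG$ and prove (ii). No metastable state lies at a
distance in $[\delta n/8,\delta n]$ from an element of $\cR$. Let $\cR_0$ be a
maximal subset of $\cR$ whose pairwise distances exceed $\delta n$. Then every
element of $\cR$ is at distance less than $\delta n/8$ from some element of
$\cR_0$. Put $r=\lfloor\delta n/4\rfloor$, and let $\mathsf B(\sigma,r)$ denote
the Hamming ball of radius $r$.

We first show that the quench starts far from $\cR_0$. If $\tau$ is at
distance $d$ from $\sigma$, then
$\theta^d\nu(\sigma)\le\nu(\tau)\le\theta^{-d}\nu(\sigma)$. Hence
\[
 \nu(\mathsf B(\sigma,r))\le\Bigl(\frac{en}{r\theta}\Bigr)^r\nu(\sigma),\qquad
 \nu(\mathsf B(\sigma,2r))\ge\Bigl(\frac{n\theta}{2r}\Bigr)^{2r}\nu(\sigma).
\]
The balls $\mathsf B(\sigma,2r)$ with $\sigma\in\cR_0$ are disjoint, so
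\begin{equation}\label{eq:start}
 \nu\Bigl(\bigcup_{\sigma\in\cR_0}\mathsf B(\sigma,r)\Bigr)
 \le\Bigl(\frac{4er}{n\theta^3}\Bigr)^r\le e^{-r}.
\end{equation}

Call a time of the quench a \emph{visit} if the current state is at distance
exactly $r$ from some $\sigma\in\cR_0$. This $\sigma$ is unique. Call the visit
\emph{successful} if the distance to $\sigma$ then falls below $\delta n/8$
before it exceeds $r$. A quench that starts outside the balls in
\eqref{eq:start} and ends in $\cR$ has a successful visit. Indeed, it ends at
distance less than $\delta n/8$ from some $\sigma\in\cR_0$, and its last time
at distance $r$ from $\sigma$ is such a visit.

Suppose that the current state is $\sigma^A$, where $\sigma\in\cR_0$ and
$|A|=k\in[\delta n/8,r]$. At most $k$ flips decrease the distance to $\sigma$.
The spins in $V_A(\sigma)$ are unstable, there are at least $c_1\sqrt{nk}$ of
them, and flipping any of them increases the distance. The next step therefore
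decreases the distance with probability at most $\sqrt{k/n}/c_1\le1/3$.
Consequently, if $d_s$ is the distance to $\sigma$ at time $s$, then $2^{-d_s}$
is a supermartingale until $d_s$ leaves $[\delta n/8,r]$. By optional stopping,
each visit is successful with conditional probability at most
$2^{\delta n/8-r}\le2^{1-\delta n/8}$.

Finally, we count the visits. At a visit, the next flip belongs to
$V_A(\sigma)$ with probability at least $c_1\sqrt{r/n}$, and such a flip
increases $H$ by at least $2\sqrt{r/n}$. The energy never decreases, and it
increases by at most $2Kn$ in total. The expected number of visits is thus at
most $Kn^2/(c_1r)\le Cn$. Altogether, the quench ends in $\cR$ with
probability at most $e^{-r}+Cn\,2^{1-\delta n/8}$. This proves (ii) and
completes the proof of Theorem~\ref{thm:edwards}.\qed

\section{Proof of Proposition \ref{prop:count}}\label{sec:count}

It suffices to treat $\gamma=0$. In the SK model,
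$H(\sigma)=\ip\sigma{J\sigma}/2$, where $J=(g+g^{\top})/\sqrt{2n}$. Let
$\ell_i(\sigma)=\sigma_i(J\sigma)_i=L_i(\sigma)+J_{ii}$. The vector
$\ell(\sigma)$ is centered Gaussian, with
$\Cov(\ell_i,\ell_j)=\ind\{i=j\}+1/n$. We first count the configurations with
$\ell(\sigma)\ge0$ by the second moment method, and then use
Proposition~\ref{prop:relax} to pass to metastable states.

\subsection{A second moment bound}

For $b\in(0,1)$, let $\omega=\frac2\pi\arcsin\sqrt b$, so that
$1-\omega=\frac2\pi\arcsin\sqrt{1-b}$. Put $v_1=b/\omega$,
$v_2=(1-b)/(1-\omega)$ and
\[
 \Psi(b)=\Bigl(\frac{v_1^2}2-2bv_1+b^2\Bigr)
 +\Bigl(\frac{v_2^2}2-2(1-b)v_2+(1-b)^2\Bigr).
\]

\begin{lemma}\label{lem:psi}
We have $\Psi(b)\le-1/2$ for all $b\in(0,1)$.
\end{lemma}

\begin{proof}
We have $\Psi(1/2)=-1/2$, and by symmetry we may assume $b>1/2$. Let
$r=2\omega-1\in(0,1)$, so that $2b-1=\sin(\pi r/2)$. Define $\kappa$ by
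$\sin(\pi r/2)=r+\kappa r(1-r^2)$. Then $v_1=1+\kappa r(1-r)$ and
$v_2=1-\kappa r(1+r)$, and expanding gives
\[
 \Psi(b)+\frac12=r^2\phi(\kappa),\qquad
 \phi(\kappa)=\frac12-\kappa(1+r^2)+\frac{\kappa^2}2(r^4+4r^2-1).
\]
The remainder formula for Hermite interpolation, with nodes $-1,-1,0,1,1$ and
with nodes $0,1,1$, gives
\[
 \frac{3r-r^3}2\le\sin\frac{\pi r}2\le2r-r^2 .
\]
Here we use that, on $[-1,1]$, the fifth derivative of $\sin(\pi r/2)$ is
nonnegative and the third is nonpositive. Thus $1/2\le\kappa\le1/(1+r)$. On
$[0,\infty)$ the function $\phi$ is convex or decreasing, so it suffices to
check the two endpoints. These give
\[
 \phi\Bigl(\frac12\Bigr)=\frac{r^4-1}8\le0,\qquad
 (1+r)^2\phi\Bigl(\frac1{1+r}\Bigr)=-1+\frac{3r^2}2-r^3+\frac{r^4}2
 \le-1+\frac{3r^2-r^3}2\le0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second}
With probability at least $e^{-C\sqrt n}$, at least $e^{n/(2\pi)-C\sqrt n}$
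configurations satisfy $\ell(\sigma)\ge0$ coordinatewise.
\end{lemma}

\begin{proof}
Let $m=\sqrt{2/\pi}$, and let $Z_*$ count the $\sigma$ with $\ell(\sigma)\ge0$
and $|\sum_i\ell_i(\sigma)-mn|\le\sqrt n$. The law of $\ell(\sigma)$ has
density $2^{-1/2}\exp((\sum_i\ell_i)^2/(4n))$ with respect to the standard
Gaussian measure. Under the latter, Chebyshev's inequality shows that the two
conditions hold with probability between $2^{-n-1}$ and $2^{-n}$. Hence
\begin{equation}\label{eq:moment1}
 \EE Z_*=\exp\bigl(nm^2/4+O(\sqrt n)\bigr),\qquad m^2/4=1/(2\pi).
\end{equation}

Now fix $\tau\ne\pm\sigma$. By symmetry we may take $\sigma=(1,\dots,1)$. Let
$I_1=\{i:\tau_i=1\}$ have size $bn$, and let $I_2$ be its complement. Let $U_i$
be the sum of $J_{ij}$ over the block containing $i$, and $W_i$ the sum over
the other block. Then $\ell_i(\sigma)=U_i+W_i$ and $\ell_i(\tau)=U_i-W_i$. Fix
$j_0\in I_2$. If both configurations are counted, then $|W_i|\le U_i$ for all
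$i$ and $\sum_iU_i\le mn+\sqrt n$. The probability of this event is therefore
at most
\begin{equation}\label{eq:pair}
 e^{m^2n+m\sqrt n}\ \EE\prod_{i\ne j_0}\ind\{|W_i|\le U_i\}\,e^{-mU_i}.
\end{equation}

The vectors $W$, $(U_i)_{i\in I_1}$ and $(U_i)_{i\in I_2}$ are independent. The
correlation matrix of $(W_i)_{i\ne j_0}$ has eigenvalues
$1\pm\sqrt{1-1/|I_2|}$, and all others equal $1$. By Anderson's inequality
\cite{And55}, decreasing the covariance of a centered Gaussian vector can only
increase the probability of a symmetric convex set. We may therefore lower the
largest eigenvalue to $1$. The smallest is at least $1/(2n)$, so the resulting
density is at most $\sqrt{2n}$ times the standard one. At the cost of a factor
$\sqrt{2n}$ in \eqref{eq:pair}, we may thus take the $W_i$ to be independent,
with variance $1-b$ on $I_1$ and variance $b$ on $I_2$.

On $I_1$, the $U_i$ can be represented as independent $N(\zeta,b)$ variables
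given a common mean $\zeta\sim N(0,1/n)$. When $\zeta=0$, polar coordinates
show that the wedge $\{|W_i|\le U_i\}$ has probability $\omega/2$, and that
$U_i$ has conditional mean $mv_1$ on it. Every exponential tilt of this
conditional law is a Gaussian law with the same covariance, restricted to a
convex set. By the Brascamp--Lieb inequality \cite{BL76}, such a restriction
does not increase the variance of a linear function, so $U_i$ has variance at
most $b$ under every tilt. With $z=\zeta/b-m$, we conclude that
\begin{align*}
 \EE\bigl[\ind\{|W_i|\le U_i\}e^{-mU_i}\bigm|\zeta\bigr]
 &\le\frac\omega2\exp\Bigl(-\frac{\zeta^2}{2b}+zmv_1+\frac{bz^2}2\Bigr)\\
 &=\frac\omega2\exp\Bigl(m\Bigl(\frac1\omega-1\Bigr)\zeta
 +m^2\Bigl(\frac b2-v_1\Bigr)\Bigr).
\end{align*}
The $bn$-th power of the last expression has expectation
$(\omega/2)^{bn}\exp(nm^2(v_1^2/2-2bv_1+b^2))$. The same computation applies to
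$I_2$, with $1-b$, $1-\omega$ and $v_2$. There the exponent is $|I_2|-1$
instead of $|I_2|$, which costs a factor of at most
$2e^{m^2v_2}/(1-\omega)\le C\sqrt n$, because
$1-\omega\ge\frac2\pi\sqrt{1-b}$. By Lemma~\ref{lem:psi}, the quantity
\eqref{eq:pair} is at most
\[
 2^{-n}\,\omega^{bn}(1-\omega)^{(1-b)n}\exp\bigl(nm^2/2+C\sqrt n\bigr).
\]
For each $b$ there are $2^n\binom n{bn}$ ordered pairs, and
$\binom n{bn}\omega^{bn}(1-\omega)^{(1-b)n}\le1$. The pairs with
$\tau=\pm\sigma$ contribute $2\EE Z_*$. Hence
$\EE Z_*^2\le\exp(nm^2/2+C\sqrt n)$, and the lemma follows from
\eqref{eq:moment1} and the Paley--Zygmund inequality.
\end{proof}

\subsection{Completing the proof}

Let $\mathcal A$ be the set of disorders described in Lemma~\ref{lem:second},
and let $s\in(0,1/3)$ be a small constant. We use the Gaussian concentration
inequality
$\PP(\mathcal A)\,\PP(\operatorname{dist}(g,\mathcal A)\ge x)\le e^{-x^2/4}$
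\cite{Mau91}. It shows that, outside an event of exponentially small
probability, $g$ is within distance $s^2\sqrt n$ of $\mathcal A$. Outside
another such event, $\sum_iJ_{ii}^2\le s^4n$. The linear map
$g\mapsto\ell(\sigma)$ has operator norm $\sqrt2$. With
$L_i^-=\max\{-L_i,0\}$, it follows that the set
\[
 \widetilde S=\{\sigma:\ \norm{L^-(\sigma)}_2\le3s^2\sqrt n\}
\]
has at least $e^{0.155n}$ elements, outside an event of exponentially small
probability. Here we used $1/(2\pi)>0.159$.

We apply Proposition~\ref{prop:relax} with $E=-\infty$ and $\varepsilon=1/7$.
Each $\sigma\in\widetilde S$ belongs to $S^u$, where
$u_i=s(1+\lfloor L_i^-(\sigma)/s\rfloor)$. This vector satisfies
$\norm u_2\le2s\sqrt n$ and $\sum_i(u_i/s-1)\le3sn$, so it takes at most
$\binom{n+\lfloor3sn\rfloor}n$ values. On $\cG$ we have
$\sum_iu_iL_i(\sigma)\le2s\sqrt K\,n$. Summing over $u$, we obtain
\[
 \EE\Bigl[\ind_\cG\frac{|\widetilde S|}{Z+e^{n/7}}\Bigr]
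 \le\binom{n+\lfloor3sn\rfloor}ne^{Csn}\le e^{n/200},
\]
provided that $s$ is small enough. By Markov's inequality, the probability that
$\cG$ holds, $|\widetilde S|\ge e^{0.155n}$ and $Z<e^{n/7}$ is at most
$2e^{(1/7+1/200-0.155)n}\le2e^{-0.007n}$. This proves
Proposition~\ref{prop:count}.\qed

\end{document}
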